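\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=red,urlcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\D{\mathbb D}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\bE{\mathbf E}
\def\bP{\mathbf P}
\def\e{\varepsilon}
\def\ud{\,\mathrm d}
\def\one{\mathbf 1}

\begin{document}

\title[Nonlinear Skorohod diffusion equations]{Nonlinear stochastic heat and fractional diffusion equations in the Skorohod sense with noise fractional in time}
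\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H15, Secondary 60H07, 60G22, 35L65, 26A33}
\keywords{Stochastic heat equation, Skorohod integral, fractional noise, rough noise, Mittag-Leffler function, entropy solution}

\begin{abstract}
We study the nonlinear equation
\[
\Big(\partial^\beta+\frac\nu2(-\Delta)^{\alpha/2}\Big)u(t,x)=\sigma(u(t,x))\,\dot W(t,x),\qquad t>0,\ x\in\R^d,
\]
with $\alpha\in(0,2]$ and $\beta\in(0,1]$, in which the Gaussian noise $\dot W$ is fractional in time and the product is a Skorohod product. The theory of such equations has been confined to affine $\sigma$, even for the heat operator. Under explicit integrability conditions we construct a global solution for every Lipschitz $\sigma$ when the spatial covariance is a nonnegative function, and for every $\sigma\in C_b^2$ when the noise is white or rough in space. The solution is unique in a class defined by an entropy inequality on the Wiener space, and it obeys a comparison principle.
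\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $\alpha\in(0,2]$, $\beta\in(0,1]$, $\nu>0$, and consider the nonlinear equation
\begin{equation}\label{e:fde}
\begin{cases}
\Big(\partial^\beta+\dfrac\nu2(-\Delta)^{\alpha/2}\Big)u(t,x)=\sigma(u(t,x))\,\dot W(t,x), & t>0,\ x\in\R^d,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
with a nonrandom bounded Borel function $u_0$. Here $\partial^1=\partial/\partial t$, and for $\beta<1$
\[
\partial^\beta f(t)=\frac1{\Gamma(1-\beta)}\int_0^t(t-s)^{-\beta}f'(s)\ud s
\]
is the Caputo derivative. The choice $\alpha=2$, $\beta=1$ gives the stochastic heat equation (SHE). The noise is centered Gaussian, with
\[
\E[\dot W(t,x)\dot W(s,y)]=H_0(2H_0-1)|t-s|^{2H_0-2}\Lambda(x-y),\qquad \Lambda(x)=\int_{\R^d}e^{i\xi\cdot x}\mu(\mathrm d\xi),
\]
where $H_0\in(1/2,1)$ and $\mu\ne0$ is a symmetric tempered measure. The product in \eqref{e:fde} is taken in the Skorohod sense. We work in either of two cases.
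\begin{itemize}
\item[(A)] $\Lambda$ is a nonnegative locally integrable function, and $\sigma$ is Lipschitz.
\item[(B)] $d=1$ and $\mu(\mathrm d\xi)=c_H|\xi|^{1-2H}\ud\xi$ with $c_H>0$, $H\in(0,1/2]$ and $\alpha>3-4H$. The coefficient $\sigma$ is $C^2$, and $\sigma,\sigma',\sigma''$ are bounded.
\end{itemize}
In case (B) the noise is \emph{white} ($H=1/2$) or \emph{rough} ($H<1/2$) in space. Our goal is to solve \eqref{e:fde} for all time. We first describe what is known.

For noise that is white in time, the Skorohod integral of an adapted field is an It\^o integral, and nonlinear coefficients can be handled by martingale inequalities. This was done for the SHE by Walsh \cite{Walsh} and Dalang \cite{Dalang}, for rough spatial noise by Hu {\em et al.} \cite{HHLNT}, and for fractional operators by Chen {\em et al.} \cite{CHN}.

For noise that is fractional in time, Hu and Nualart \cite{HN} solved the SHE with $\sigma(u)=\lambda u$ through its Wiener chaos expansion. Rough spatial noise was treated by Chen \cite{Chen} and Liu {\em et al.} \cite{LHW}, and fractional operators by Chen {\em et al.} \cite{CHHH} and by Guo, Song and Song \cite{GSS}. Recent work on Skorohod equations with noise correlated in time, such as \cite{BCW,CLX,WXZ}, again concerns linear or constant $\sigma$. There are two reasons for this restriction. The chaos kernels obey a closed recursion only for affine $\sigma$. Moreover, the norm of a Skorohod integral involves the Malliavin derivative of the integrand, so that Picard's scheme loses one derivative at each step.

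Nonlinear equations with fractional noise have been solved for pathwise integrals, see Maslowski and Nualart \cite{MN} and Deya {\em et al.} \cite{DGT}. These are different equations: the two integrals differ by a term containing the Malliavin derivative of the unknown. The closest results for the Skorohod integral that we know of are those of Buckdahn \cite{Buckdahn} and Hu \cite{Hu}. They concern ordinary stochastic equations, use characteristics in the Wiener space, and give local solutions. To our knowledge, no global existence theorem for \eqref{e:fde} with $H_0>1/2$ and a general nonlinear $\sigma$ has appeared, even for the SHE with smooth $\Lambda$.

We now comment on our results and on the method. Theorem \ref{th:main} gives a global solution under the condition \eqref{e:cond}, with uniqueness among entropy solutions. Theorem \ref{th:L2} shows that for bounded $\sigma$ it is a square integrable mild Skorohod solution in the usual sense. In case (B) we use the estimate on which \cite{GSS} rests: the rough spectral weight is split between consecutive frequencies, and the self-similarity of the Mittag-Leffler kernel then turns each frequency integral into an exact power of time. In \cite{GSS} this bounds the chaos series of the linear equation. We show that two integrals of the same kind (Lemma \ref{le:kernel}) bound the Malliavin derivative of the \emph{nonlinear} equation in $L^1(\Omega)$, with no loss of derivatives (Proposition \ref{prop:BV}).

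The norm of $L^1(\Omega)$ is the right one because the Skorohod integral is a divergence, which makes \eqref{e:fde} a scalar conservation law in the variable $\omega$. We borrow vanishing viscosity and the doubling of variables from Kruzhkov \cite{Kruzhkov}; see \cite{EVZ} for deterministic equations with diffusion in only some of the variables. Testing against functions in place of constants follows Portilheiro \cite{Port}. The logarithmic average in Lemma \ref{le:YW} is the device of Yamada and Watanabe \cite{YW}, and the correction used in case (B) is a first order expansion as for controlled paths \cite{Gub}. Our conditions on the noise are stronger than those needed for linear $\sigma$. Remark \ref{re:limits} lists what is left open.

Section \ref{se:pre} recalls the tools we need. Existence and uniqueness are proved in Section \ref{se:main}, and Section \ref{se:L2} deals with second moments. Three auxiliary lemmas are proved in Appendix \ref{ap}.

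\medskip
We fix an arbitrary $T>0$, and write $z=(t,x)\in\cO:=(0,T]\times\R^d$ and $\alpha_0:=2-2H_0\in(0,1)$. A hat denotes the Fourier transform in space. Constants $C$ may depend on $T$ and on the data of \eqref{e:fde}; further dependence is shown by a subscript.

\section{Preliminaries}\label{se:pre}

\subsection{Malliavin calculus}

Our reference for this subsection is \cite{Nualart}. Put $\|f\|_*^2=\int|\hat f|^2\ud\mu$ and $c_0=H_0(2H_0-1)$. Let $\cH$ be the completion of $C_c^\infty((0,\infty)\times\R^d)$ for
\[
\langle g,\psi\rangle=c_0\iint|t-s|^{-\alpha_0}\langle g(t),\psi(s)\rangle_*\ud t\ud s=\int g(z)\,\cC\psi(z)\ud z .
\]
Here $\cC\psi$, the convolution of $\psi$ with the covariance, is bounded and continuous. The space $\cH$ contains every integrable $g$ with $\iint|t-s|^{-\alpha_0}\|g(t)\|_*\|g(s)\|_*\ud t\ud s<\infty$. The noise is an isonormal process $W$ over $\cH$, and $\cF_t$ is the completed $\sigma$-field of the noise up to time $t$.

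We write $D$, $\delta$, $\D^{l,p}$ for the Malliavin derivative, the divergence and the Sobolev spaces, $\D^\infty=\bigcap_{l,p}\D^{l,p}$, and $D_kG=\langle DG,k\rangle$ for $k\in\cH$. The Ornstein--Uhlenbeck semigroup is $P_s=e^{sL}$, with $L=-\delta D$. For $G\in\D^\infty$, $G'\in\D^{1,2}$ and $k,k'\in\cH$,
\begin{gather}
\E[G'\delta(Gk)]=\E[G\,D_kG'],\qquad \E[G'LG]=-\E\langle DG',DG\rangle,\label{e:dual}\\
D_{k'}\delta(Gk)=\delta\big((D_{k'}G)k\big)+\langle k,k'\rangle G,\qquad D_kLG=LD_kG-D_kG.\label{e:comm}
\end{gather}
If $V$ is a vector with components in $\D^\infty$, and $\eta$ is convex with a bounded continuous Hessian, then \eqref{e:dual} gives
\begin{equation}\label{e:diss}
\E[\nabla\eta(V)\cdot LV]\le0 .
\end{equation}
Meyer's inequalities and the analyticity of $P_s$ give, for integers $l\ge0$ and $1<p<\infty$,
\begin{equation}\label{e:smooth}
\|P_s\delta(Gk)\|_{l,p}\le C_{l,p}(1+s^{-1/2})\|k\|_\cH\|G\|_{l,p}.
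\end{equation}

We enlarge the probability space by an independent copy $\tilde W$ of $W$. The operators above then refer to the pair $(W,\tilde W)$, and $\cH$ is identified with the first summand of $\cH\oplus\cH$. If $G$ is a functional of $W$, then $G^s$ denotes the same functional of
\[
W^s=e^{-s}W+\sqrt{1-e^{-2s}}\,\tilde W,\qquad s\ge0 .
\]
The pair $(W,W^s)$ is exchangeable, and $D_k(G^s)=e^{-s}(D_kG)^s$ for $k\in\cH$. For a function $\eta$ on $\R^2$, subscripts denote partial derivatives. If $\eta$ is smooth with bounded Hessian, and $U,V\in\D^\infty$ are functionals of $W$, the Gaussian interpolation formula reads
\begin{equation}\label{e:interp}
\frac{\mathrm d}{\mathrm ds}\E\,\eta(U,V^s)=-e^{-s}\,\E\big[\eta_{12}(U,V^s)\langle DU,(DV)^s\rangle\big].
\end{equation}

We mollify the noise as in \cite{HN}. Let $q_\rho$ be the Gaussian density with $\hat q_\rho(\xi)=e^{-\rho|\xi|^2}$, and set
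\[
h_\rho(z)(s,y)=\rho^{-1}\one_{((t-\rho)^+,\,t]}(s)\,q_\rho(x-y),\qquad \rho\in(0,1].
\]
For fixed $\rho$, the map $h_\rho:\cO\to\cH$ is bounded and continuous, and $W(h_\rho(z))$ is $\cF_t$-measurable. A random field is called \emph{smooth} if it is a bounded measurable map from $\cO$ to $\D^{l,p}$ for all $l,p$. For a smooth field $U$, the symbol $D_{h_\rho}U$ stands for the field $z\mapsto D_{h_\rho(z)}U(z)$.

\subsection{Mittag-Leffler kernels}

Let $E_{a,b}(x)=\sum_{n\ge0}x^n/\Gamma(an+b)$. The fundamental solutions of \eqref{e:fde} are determined by (see \cite{CHN,GSS})
\[
\hat Z(t,\xi)=E_{\beta,1}\big(-\tfrac\nu2t^\beta|\xi|^\alpha\big),\qquad
\hat Y(t,\xi)=t^{\beta-1}E_{\beta,\beta}\big(-\tfrac\nu2t^\beta|\xi|^\alpha\big).
\]
On $[0,\infty)$ the function $E_{\beta,\beta}(-x)$ is positive, decreasing and at most $C/(1+x)$. We put
\[
\cZ f(z)=\int Z(t,x-y)f(y)\ud y,\qquad \cY F(z)=\int_0^t\!\!\int Y(t-s,x-y)F(s,y)\ud y\ud s .
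\]
On an auxiliary probability space, let $S$ and $X$ be independent L\'evy processes with $\bE e^{-\lambda S_r}=e^{-r\lambda^\beta}$ and $\bE e^{i\xi\cdot X_r}=e^{-r\nu|\xi|^\alpha/2}$. Thus $S_r=r$ if $\beta=1$. Let $\zeta=\inf\{r:S_r\ge t\}$. Taking Laplace--Fourier transforms gives the subordination formulas (cf.\ \cite{BM})
\begin{equation}\label{e:sub}
\cZ f(z)=\bE f(x+X_\zeta),\qquad \cY F(z)=\bE\int_0^\zeta F(t-S_r,x+X_r)\ud r .
\end{equation}
We have $\bP(\zeta>r)=\bP(S_r<t)\le e^{T-r}$. Since $X$ is a subordinate Brownian motion, $Y(t,\cdot)$ is a mixture of centered Gaussian densities, with total mass $t^{\beta-1}/\Gamma(\beta)$.

\section{Existence and uniqueness of the solution}\label{se:main}

Our condition on the noise is
\begin{equation}\label{e:cond}
\int_0^1t^{2H_0-2}\,\Theta(t)\ud t<\infty,\qquad\text{where }\ \Theta(t):=\int_{\R^d}\hat Y(t,\xi)\,\mu(\mathrm d\xi).
\end{equation}
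The function $t^{1-\beta}\Theta(t)$ is positive and nonincreasing. So \eqref{e:cond} implies that the integral over $(0,T)$ is finite as well, and that $\beta>\alpha_0$.

For $\varphi=f(W(\psi_1),\dots,W(\psi_n))$ with $f\in C_b^\infty(\R^n)$ and $\psi_i\in C_c^\infty((0,\infty)\times\R^d)$, the field $\cC D\varphi=\sum_i\partial_if\cdot\cC\psi_i$ is bounded, and $D_{h_\rho(z)}\varphi\to\cC D\varphi(z)$ boundedly as $\rho\to0$.

\begin{definition}\label{def:mild}
An adapted measurable field $u$ with $\sup_\cO\E|u|<\infty$ is a \emph{mild Skorohod solution} of \eqref{e:fde} if, for every such $\varphi$ and every $z\in\cO$,
\begin{equation}\label{e:mild}
\E[u(z)\varphi]=\cZ u_0(z)\,\E\varphi+\cY\big[\E[\sigma(u)\,\cC D\varphi]\big](z).
\end{equation}
\end{definition}

This is the equation $u(z)=\cZ u_0(z)+\delta(Y(z-\cdot)\sigma(u))$, with $\delta$ extended by duality in the manner of \cite{CN,QRV}.

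Weak solutions of a conservation law are selected by requiring that the chain rule hold as an inequality for convex functions. The chain rule for the Skorohod integral contains the trace $\lim_{\rho\to0}D_{h_\rho}u$, so we need a class of fields for which this term has a meaning. Fix the function $\Phi$ with $\Phi(0)=1$, $\Phi'(0)=0$ and $\Phi''(r)=(1+r^2)^{-1/2}$. It is comparable to $1+|r|\log(2+|r|)$.

A family $\{U_j\}$ of smooth fields \emph{has a uniform trace} if
\begin{equation}\label{e:trace}
\sup_{j,\rho,z}\E|D_{h_\rho}U_j(z)|<\infty,\qquad
\lim_{\rho,\rho'\to0}\sup_j\E|D_{h_\rho}U_j(z)-D_{h_{\rho'}}U_j(z)|=0\quad\text{for all }z\in\cO.
\end{equation}
We use the following terms.
\begin{itemize}
\item A field $u$ is \emph{admissible} if $U_j(z)\to u(z)$ in $L^1(\Omega)$ for all $z$, where the $U_j$ are smooth functionals of $W$ with a uniform trace and $\sup_{j,z}\E\Phi(U_j(z))<\infty$. This is a bounded variation condition in $\omega$.
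\item A \emph{test field} is a field $\phi=\cZ\phi_0+\cY F$ for which $\{\phi\}$ satisfies \eqref{e:trace}. Here $\phi_0$ is nonrandom, bounded and Borel, and $F$ is smooth and may depend on both $W$ and $\tilde W$.
\item An \emph{entropy} is a smooth convex $\eta:\R^2\to\R$ such that $|\nabla\eta(r,a)|+(1+|r|+|a|)|\nabla^2\eta(r,a)|$ is bounded.
\end{itemize}
Given an entropy $\eta$, $k\in\cH$ and $U,V\in\D^\infty$, put
\begin{equation}\label{e:B}
B_k(U,V)=\E\big[\sigma(U)\big(\eta_{11}(U,V)D_kU+\eta_{12}(U,V)D_kV\big)\big].
\end{equation}
This is linear in $k$, and
\begin{equation}\label{e:Bbound}
|B_k(U,V)|\le C_\eta\big(\E|D_kU|+\E|D_kV|\big).
\end{equation}
The derivative of $U$ can be removed from \eqref{e:B}. Let
\begin{align*}
Q(r,a)&=\int_0^r\sigma(b)\eta_{11}(b,a)\ud b,\\
R(r,a)&=\sigma(r)\eta_{12}(r,a)-\partial_aQ(r,a)=\sigma(0)\eta_{12}(0,a)+\int_0^r\sigma'(b)\eta_{12}(b,a)\ud b .
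\end{align*}
Then $|Q|\le C_\eta|r|$ and $|R|\le C_\eta\log(2+|r|)$. Since $\E[D_k(Q(U,V))]=\E[Q(U,V)W(k)]$,
\begin{equation}\label{e:B2}
B_k(U,V)=\E\big[Q(U,V)W(k)+R(U,V)D_kV\big].
\end{equation}
We take \eqref{e:B2} as the definition of $B_k(U,V)$ whenever $\E\Phi(U)<\infty$. Young's inequality gives $|U|W(k)^2\le C_k(\Phi(U)+e^{cW(k)^2})$ with $c>0$ as small as we like. Hence the integrand in \eqref{e:B2} is uniformly integrable when $\E\Phi(U)$ stays bounded, and on such sets $B_k(\cdot,V)$ is continuous for the norm of $L^1(\Omega)$. Together with \eqref{e:trace} and \eqref{e:Bbound}, this shows that for an admissible $u$ and a test field $\phi$ the limit
\[
B(u,\phi)(z):=\lim_{\rho\to0}B_{h_\rho(z)}(u(z),\phi(z))
\]
exists, and that the convergence is bounded on $\cO$.

\begin{definition}\label{def:entropy}
An \emph{entropy solution} is an admissible mild Skorohod solution $u$ such that, for every entropy $\eta$ and every test field $\phi=\cZ\phi_0+\cY F$,
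\begin{equation}\label{e:entropy}
\E\,\eta(u,\phi)\le\cZ[\eta(u_0,\phi_0)]+\cY\big[B(u,\phi)+\E[\eta_2(u,\phi)F]\big]\qquad\text{on }\cO.
\end{equation}
\end{definition}

The solution will be obtained by adding a small viscosity in $\omega$. For $\e\in(0,1]$, let $\sigma_\e$ be the convolution of $\sigma$ with a smooth probability density supported in $[-\e,\e]$, so that $|\sigma_\e-\sigma|\le C\e$. By Lemma \ref{le:visc}, for $\e,\kappa\in(0,1]$ the equation
\begin{equation}\label{e:visc}
u=\cZ u_0+\cY\big[\kappa Lu+\delta(\sigma_\e(u)h_\e)\big]
\end{equation}
has a unique smooth solution $u^{\e,\kappa}$, and this solution is adapted.

\begin{theorem}\label{th:main}
Assume \eqref{e:cond}, and either (A) or (B).
\begin{enumerate}
\item Equation \eqref{e:fde} has a unique entropy solution $u$. In particular, it has a mild Skorohod solution for all time.
\item $\sup_\cO\E|u^{\e,\kappa}-u|\to0$ as $(\e,\kappa)\to(0,0)$, with no relation imposed between $\e$ and $\kappa$.
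\item If $v$ is the entropy solution with initial value $v_0$, then
\[
\E(u-v)^+\le\cZ[(u_0-v_0)^+].
\]
Thus $u_0\le v_0$ implies $u(z)\le v(z)$ a.s.\ for every $z$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:compare}
We spell out the hypotheses and relate them to the linear theory.
\begin{enumerate}
\item If $\mu(cA)=c^\ell\mu(A)$ for all $c>0$ and Borel sets $A$, then \eqref{e:cond} is equivalent to
\[
\beta(1-\ell/\alpha)>2-2H_0 .
\]
This applies to $\Lambda(x)=|x|^{-\ell}$ with $0<\ell<d$, and to case (B) with $\ell=2-2H$.
\item For the SHE with bounded $\Lambda\ge0$, every $H_0\in(1/2,1)$ and every $d$ are allowed. For the SHE driven by a fractional Brownian sheet with all $H_i>1/2$, condition \eqref{e:cond} becomes $2H_0+H_1+\dots+H_d>d+1$. This is the hypothesis of the Feynman--Kac formula of \cite{HNS} for the linear equation.
\item For the SHE in case (B), the hypotheses are $H>1/4$ and $2H_0+H>2$. For noise that is white in space they reduce to $H_0>3/4$.
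\item If $\sigma$ is affine, \eqref{e:mild} is a linear Volterra equation for the bounded function $\E[u(z)e^{iW(\psi)}]$. So there is only one mild solution, and ours agrees with the chaos solutions of \cite{HN,GSS} whenever both are defined.
\end{enumerate}
\end{remark}

The hypotheses of Theorem \ref{th:main} are in force from now on. The proof rests on an estimate of $D_ku^{\e,\kappa}$ by a deterministic quantity. For $\e\in(0,1]$, $k\in\cH$ and $z=(t,x)\in\cO$, put $f=\langle k,h_\e(\cdot)\rangle$ and
\[
N_\e(k;z)=
\begin{cases}
\cY|f|(z)&\text{in case (A)},\\[2pt]
\sup_{(0,t]\times\R}|\cY f|+\big|\cY[f\,\cY f](z)\big|^{1/2}&\text{in case (B)}.
\end{cases}
\]
It is positively homogeneous of degree one in $k$.

\begin{lemma}\label{le:kernel}
There is a bounded nondecreasing function $\varpi$ on $(0,1]$, with $\varpi(\rho)\ge\rho$ and $\varpi(0+)=0$, such that for all $\e,\rho,\rho'\in(0,1]$ and $z\in\cO$,
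\[
N_\e(h_\rho(z);z)\le C,\qquad N_\e(h_\rho(z)-h_{\rho'}(z);z)\le\varpi(\rho\vee\rho').
\]
In case (B) we also have $N_\e(h_\rho(z');z)\le C$ for all $z,z'\in\cO$.
\end{lemma}

\begin{proof}
Let $\rho'\le\rho$ and $z'=(t',x')$. With $\Lambda^r=q_r*\Lambda$ and $\Lambda^0=\Lambda$,
\[
\langle h_\rho(z'),h_\e(s,y)\rangle=c_\rho(t',s)\Lambda^{\rho+\e}(y-x'),\qquad
c_\rho(t',s)=\frac{c_0}{\rho\e}\int_{(t'-\rho)^+}^{t'}\int_{(s-\e)^+}^s\frac{\mathrm dr\ud r'}{|r-r'|^{\alpha_0}} .
\]
We claim that, uniformly in $\e$,
\begin{equation}\label{e:time}
0\le c_\rho(t',s)\le C|t'-s|^{-\alpha_0},\qquad
|c_\rho(t,t-a)-c_{\rho'}(t,t-a)|\le Ca^{-\alpha_0}\Big(1\wedge\frac\rho a\Big)\quad(0<a<t).
\end{equation}
The maximal function of $|\cdot|^{-\alpha_0}$ is at most $C|\cdot|^{-\alpha_0}$. Using this twice gives the first bound, and hence the second when $a\le2\rho$. If $a>2\rho$, then $t>\rho$, so both outer integrals are averages over subintervals of $[t-\rho,t]$. The mean value theorem then gives the second bound.

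\emph{Case (A).} Since $Y(a,\cdot)$ is a Gaussian mixture,
\[
\int Y(a,y)\Lambda^r(y)\ud y=\int\hat Y(a,\xi)e^{-r|\xi|^2}\mu(\mathrm d\xi)\le\Theta(a),\qquad r\ge0 .
\]
The first assertion follows from \eqref{e:time} and \eqref{e:cond}. The last integral is continuous in $r\ge0$, and $r\mapsto\Lambda^r\ge0$ is continuous in $L^1_{\rm loc}$. By Scheff\'e's lemma, $r\mapsto\Lambda^r$ is continuous from $[0,2]$ to $L^1(Y(a,y)\ud y)$. Let $\varpi_a\le2\Theta(a)$ be its modulus of continuity. Then
\[
N_\e(h_\rho(z)-h_{\rho'}(z);z)\le C\int_0^Ta^{-\alpha_0}\Big[\Big(1\wedge\frac\rho a\Big)\Theta(a)+\varpi_a(\rho)\Big]\ud a,
\]
which tends to $0$ with $\rho$ by dominated convergence.

\emph{Case (B).} Here we use the method of \cite{GSS}. By scaling, for $j=0,1,2$,
\begin{equation}\label{e:scale}
\int_\R\hat Y(a,\xi)|\xi|^{j(1-2H)}\ud\xi=C_ja^{p_j-1},\qquad p_j=\beta\Big(1-\frac{1+j(1-2H)}\alpha\Big).
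\end{equation}
Because $\alpha>3-4H$, the constants $C_j$ are finite and $0<p_2\le p_1\le p_0<1$. Also $p_0+p_2=2p_1$, and \eqref{e:cond} says that $p_1>\alpha_0$.

Take $k=h_\rho(z')$. Then $f(s,y)=\int e^{i\xi(y-x')}\chi(s,\xi)\mu(\mathrm d\xi)$, where $\chi(s,\xi)=c_\rho(t',s)e^{-(\rho+\e)\xi^2}$. Therefore
\begin{align}
|\cY f(s,y)|&\le\int_0^s\!\!\int\hat Y(a,\xi)|\chi(s-a,\xi)|\,\mu(\mathrm d\xi)\ud a,\label{e:I1}\\
|\cY[f\,\cY f](z)|&\le\iint_{\substack{a,b>0\\a+b<t}}\iint\hat Y(a,\xi_1)\hat Y(b,\xi_1+\xi_2)\notag\\
&\qquad\times|\chi(t-b-a,\xi_1)\chi(t-b,\xi_2)|\,\mu(\mathrm d\xi_1)\mu(\mathrm d\xi_2)\ud a\ud b.\label{e:I2}
\end{align}
Recall that $\int_0^Ta^{-q}|c-a|^{-q'}\ud a$ is bounded in $c\in\R$ if $q,q'\ge0$ and $q+q'<1$. So the right side of \eqref{e:I1} is at most $C\int_0^Ta^{p_1-1}|s-t'-a|^{-\alpha_0}\ud a\le C$. In \eqref{e:I2} we split the weight:
\[
|\xi_1|^{1-2H}|\xi_2|^{1-2H}\le|\xi_1|^{1-2H}|\xi_1+\xi_2|^{1-2H}+|\xi_1|^{2(1-2H)} .
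\]
By \eqref{e:scale}, and with $c=t-t'$, the right side of \eqref{e:I2} is bounded by a constant times the sum of
\begin{equation}\label{e:I3}
\int_0^Tb^{p'-1}|c-b|^{-\alpha_0}\int_0^Ta^{p-1}|c-b-a|^{-\alpha_0}\ud a\ud b
\end{equation}
over $(p,p')=(p_1,p_1)$ and $(p_2,p_0)$. For both pairs $p'>\alpha_0$ and $p+p'>2\alpha_0$, so we can choose $q$ with $(\alpha_0-p)^+<q<p'-\alpha_0$. The inner integral is at most $C|c-b|^{-q}$. Since $(1-p')+\alpha_0+q<1$, the integral \eqref{e:I3} is bounded for $|c|\le T$. This proves $N_\e(h_\rho(z');z)\le C$.

For $k=h_\rho(z)-h_{\rho'}(z)$, the bounds \eqref{e:I1} and \eqref{e:I2} hold with a function $\chi$ which, by \eqref{e:time}, satisfies
\[
|\chi(t-a,\xi)|\le Ca^{-\alpha_0}\big(1\wedge\rho(a^{-1}+\xi^2)\big),\qquad 0<a<t .
\]
This bound decreases in $a$, so it also bounds $|\chi(s-a,\xi)|$ for $s\le t$. Insert it in \eqref{e:I1} and \eqref{e:I2}, and extend the time integrals to $(0,T)$. The resulting integrals do not depend on $\e$, $z$ or $(s,y)$. By dominated convergence and the estimates above with $c=0$, they tend to $0$ with $\rho$.
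\end{proof}

The next proposition takes the place of the chaos expansion.

\begin{proposition}\label{prop:BV}
For all $\e,\kappa\in(0,1]$, $z\in\cO$ and $k\in\cH$,
\[
\E\Phi(u^{\e,\kappa}(z))\le C,\qquad \E|D_ku^{\e,\kappa}(z)|\le CN_\e(k;z).
\]
In particular, the family $\{u^{\e,\kappa}\}$ has a uniform trace:
\begin{equation}\label{e:unif}
\E|D_{h_\rho}u^{\e,\kappa}|\le C,\qquad \E|D_{h_\rho}u^{\e,\kappa}-D_{h_{\rho'}}u^{\e,\kappa}|\le C\varpi(\rho\vee\rho').
\end{equation}
\end{proposition}

\begin{proof}
In this proof we write $u,\sigma,h$ for $u^{\e,\kappa},\sigma_\e,h_\e$. The bounds on $\sigma$ in (A) and (B) hold uniformly in $\e$. Put
\[
m=\E|D_hu|,\qquad \bar m(t)=\sup_{(0,t]\times\R^d}m,\qquad M(t)=1+\int_0^ta^{\beta-1}\bar m(t-a)\ud a .
\]
These are bounded because $u$ is smooth, and $M$ is nondecreasing. By Lemma \ref{le:jensen}, \eqref{e:dual} and \eqref{e:diss},
\begin{equation}\label{e:Phi}
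\E\Phi(u(z))\le C+\cY\big[\E[\Phi''(u)\sigma(u)D_hu]\big](z)\le CM(t).
\end{equation}
We shall prove that
\begin{equation}\label{e:claim}
\E|D_ku(z)|\le CN_\e(k;z)M(t).
\end{equation}
Taking $k=h(z)$ and using Lemma \ref{le:kernel} then gives $\bar m\le CM$. Multiplying by $e^{-\lambda t}$, taking the supremum in $t$ and choosing $\lambda$ large, we get $\bar m\le C$. So $M\le C$, and the proposition follows.

Let $v=D_ku$ and $f=\langle k,h\rangle$. By \eqref{e:comm},
\begin{equation}\label{e:v}
v=\cY\big[\kappa Lv-\kappa v+\delta(\sigma'(u)vh)+f\sigma(u)\big].
\end{equation}
Let $\psi(r)=\sqrt{r^2+c^2}$ with $0<c\le1$. Then $|\psi'|\le1$, $r\psi'(r)\ge0$ and $|r\psi''(r)|\le1$. Moreover $r\psi''(r)\to0$ for every $r$ as $c\to0$. Hence, for every smooth field $w$,
\begin{equation}\label{e:kato}
\lim_{c\to0}\cY\big[\E|w\psi''(w)D_hw|\big](z)=0 .
\end{equation}

\emph{Case (A).} Lemma \ref{le:jensen}, applied to \eqref{e:v}, gives
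\[
\E\psi(v)\le c+\cY\big[\E[\sigma'(u)v\psi''(v)D_hv]+|f|\,\E|\sigma(u)|\big].
\]
Let $c\to0$. Since $|\sigma|\le C\Phi$, \eqref{e:claim} follows from \eqref{e:kato} and \eqref{e:Phi}.

\emph{Case (B).} Now we cannot afford to replace $f$ by $|f|$, so we subtract from $v$ its leading term $K\sigma(u)$, where $K=\cY f$. By homogeneity it is enough to show that $\E|v(z)|\le CM(t)$ when $N_\e(k;z)\le1$. Then $|K|\le1$ up to time $t$. On $\R^2\times[-1,1]$ consider
\[
\Psi(v,u,K)=\psi(w)+C_0(u^2+K^2),\qquad w=v-K\sigma(u),\quad C_0=\|\sigma'\|_\infty+\|\sigma''\|_\infty .
\]
For $|b|\le1$, the function $b(v-K\sigma(u))+C_0(u^2+K^2)$ has a nonnegative Hessian on this set. Since $\psi$ is a supremum of affine functions with slopes in $[-1,1]$, the function $\Psi$ is convex. Its Hessian is bounded. We apply Lemma \ref{le:jensen} to the triple $(v,u,K)$ and sort the terms under $\cY$.

The terms containing $L$ have a nonpositive sum by \eqref{e:diss}, because $K$ is nonrandom. Next,
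\[
-\kappa v\Psi_v=-\kappa w\psi'(w)-\kappa K\sigma(u)\psi'(w)\le\|\sigma\|_\infty .
\]
In the terms containing $f$, the random parts cancel:
\[
f\sigma(u)\Psi_v+f\Psi_K=2C_0fK .
\]
By \eqref{e:dual}, the two divergence terms contribute
\[
\E\big[\sigma'(u)vD_h\Psi_v+\sigma(u)D_h\Psi_u\big]
=\E\big[\sigma'(u)w\psi''(w)D_hw\big]+\E\big[\sigma(u)\big(2C_0-K\sigma''(u)\psi'(w)\big)D_hu\big].
\]
The last expectation is at most $Cm$, and the one before it disappears by \eqref{e:kato} as $c\to0$. The initial term is $\cZ[\Psi(0,u_0,0)]\le C$. Therefore
\[
\E|w(z)|\le C+C\,\cY m(z)+2C_0\,\cY[fK](z)\le CM(t).
\]
As $|v(z)|\le|w(z)|+\|\sigma\|_\infty$, this proves \eqref{e:claim}.
\end{proof}

To compare two solutions, we evaluate one at $W$ and the other at $W^s$.

\begin{lemma}\label{le:double}
Let $\theta,\tau,\e,\kappa\in(0,1]$, and let $\eta=\eta^\theta$ be the entropy of Lemma \ref{le:YW}. Let $k\in\cH$, and let $U,V\in\D^\infty$ be functionals of $W$ with
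\[
\E\big[|U|+|V|+|D_kU|+|D_kV|\big]\le A .
\]
Put $F=\kappa LV+\delta(\sigma_\e(V)k)$. Then
\begin{align}
\frac1\tau\int_0^\tau\E[\eta_1(U,V^s)LU]\ud s&\le\frac{C_A}\tau,\label{e:d1}\\
\frac1\tau\int_0^\tau\Big(B_k(U,V^s)+\E[\eta_2(U,V^s)F^s]\Big)\ud s&\le C_A\Big(\theta+\frac\kappa\tau\Big)+C_{A,\theta}(\tau+\e).\label{e:d2}
\end{align}
\end{lemma}

\begin{proof}
All derivatives of $\eta$ are evaluated at $(U,V^s)$. By \eqref{e:dual} and \eqref{e:interp},
\[
\E[\eta_1LU]=-\E\big[\eta_{11}\|DU\|_\cH^2\big]-e^{-s}\E\big[\eta_{12}\langle DU,(DV)^s\rangle\big]\le\frac{\mathrm d}{\mathrm ds}\E\,\eta(U,V^s).
\]
Since $0\le\E\,\eta(U,V^s)\le C_A$, this gives \eqref{e:d1}. By exchangeability the same bound holds for $\E[\eta_2(LV)^s]$, which accounts for the term $\kappa/\tau$ in \eqref{e:d2}. Next, by \eqref{e:B}, \eqref{e:dual} and exchangeability,
\begin{align*}
B_k(U,V^s)&=\E\big[\sigma(U)\big(\eta_{11}D_kU+e^{-s}\eta_{12}(D_kV)^s\big)\big],\\
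\E\big[\eta_2\,(\delta(\sigma_\e(V)k))^s\big]&=\E\big[\sigma_\e(V^s)\big(e^{-s}\eta_{12}D_kU+\eta_{22}(D_kV)^s\big)\big].
\end{align*}
We have $(1+|\sigma(r)|+|\sigma(a)|)|\nabla^2\eta(r,a)|\le C_\theta$. So replacing $\sigma_\e$ by $\sigma$ and $e^{-s}$ by $1$ costs at most $C_{A,\theta}(\e+\tau)$. After this change the two lines add up to
\[
\E\Big[\nabla^2\eta\binom{\sigma(U)}{\sigma(V^s)}\cdot\binom{D_kU}{(D_kV)^s}\Big],
\]
which is at most $CA\theta$ by Lemma \ref{le:YW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take any sequence $(\e_n,\kappa_n)\to(0,0)$. Write $u_n=u^{\e_n,\kappa_n}$ and $F_n=\kappa_nLu_n+\delta(\sigma_{\e_n}(u_n)h_{\e_n})$.

\emph{Step 1. An approximate entropy inequality.} Let $\eta$ be an entropy and $\phi=\cZ\phi_0+\cY F$ a test field. Put
\[
A_\phi=\sup_{\rho,z}\E|D_{h_\rho}\phi(z)|,\qquad \varpi_\phi(z,\rho)=\sup_{\rho_1,\rho_2\le\rho}\E|D_{h_{\rho_1}}\phi(z)-D_{h_{\rho_2}}\phi(z)| .
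\]
Apply Lemma \ref{le:jensen} to $(u_m,\phi)$. By \eqref{e:dual}, the divergence term equals \eqref{e:B} with $\sigma_{\e_m}$ and $h_{\e_m}$ in place of $\sigma$ and $k$. We replace these by $\sigma$ and $h_\rho$, where $\rho\ge\e_m$, and estimate the error by \eqref{e:Bbound} and \eqref{e:unif}. This gives
\begin{equation}\label{e:approx}
\begin{split}
\E\,\eta(u_m,\phi)\le{}&\cZ[\eta(u_0,\phi_0)]+\cY\Big[B_{h_\rho}(u_m,\phi)+\E[\eta_2(u_m,\phi)F]+\kappa_m\E[\eta_1(u_m,\phi)Lu_m]\Big]\\
&+C_\eta\big((1+A_\phi)\varpi(\rho)+\cY[\varpi_\phi(\cdot,\rho)]\big).
\end{split}
\end{equation}

\emph{Step 2. Convergence.} By \eqref{e:unif}, $\phi=u_n^s=\cZ u_0+\cY[F_n^s]$ is a test field, with $A_\phi\le C$ and $\varpi_\phi\le C\varpi$ uniformly in $n$ and $s$. Suppose $\e_m\le\e_n$. Use \eqref{e:approx} with this $\phi$, with $\eta=\eta^\theta$ and $\rho=\e_n$, and average over $s\in(0,\tau)$. Lemma \ref{le:double} applies at each point of $\cO$, with $A=C$ by Proposition \ref{prop:BV}. Since $|r-a|\le\eta^\theta(r,a)$ and $\eta^\theta(u_0,u_0)\le C\theta$, we get
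\[
\sup_\cO\frac1\tau\int_0^\tau\E|u_m-u_n^s|\ud s\le C\Big(\theta+\frac{\kappa_m+\kappa_n}\tau\Big)+C_\theta\big(\tau+\varpi(\e_n)\big).
\]
This holds for $m=n$ too, and $|u_m-u_n|\le|u_m-u_n^s|+|u_n-u_n^s|$. Hence
\[
\limsup_{m,n\to\infty}\,\sup_\cO\E|u_m-u_n|\le C\theta+C_\theta\tau .
\]
Let $\tau\to0$ and then $\theta\to0$. Thus $u_n$ converges in $L^1(\Omega)$, uniformly on $\cO$, to an adapted field $u$, of which we take a measurable version. The limit does not depend on the sequence, since two sequences can be interlaced. By Proposition \ref{prop:BV}, $u$ is admissible.

\emph{Step 3. Existence.} For $\varphi$ as in Definition \ref{def:mild}, \eqref{e:visc} gives
\[
\E[u_n\varphi]=\cZ u_0\,\E\varphi+\cY\big[\kappa_n\E[u_nL\varphi]+\E[\sigma_{\e_n}(u_n)D_{h_{\e_n}}\varphi]\big].
\]
We have $|L\varphi|\le C_\varphi(1+\sum_i|W(\psi_i)|)$ and $\E\Phi(u_n)\le C$, so $\E[u_nL\varphi]$ is bounded. Letting $n\to\infty$ gives \eqref{e:mild}.

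For a test field $\phi$, \eqref{e:diss} gives
\[
\E[\eta_1(u_m,\phi)Lu_m]\le-\E[\eta_2(u_m,\phi)L\phi]\le C_{\eta,\phi}.
\]
Insert this in \eqref{e:approx} and let $m\to\infty$, using the continuity of \eqref{e:B2}. Then let $\rho\to0$. Both limits pass under $\cY$ by bounded convergence, and we obtain \eqref{e:entropy}.

\emph{Step 4. Uniqueness.} Let $\bar u$ be any entropy solution, and let $U_j$ be a sequence as in the definition of admissibility. Use \eqref{e:entropy} with $\eta=\eta^\theta$ and $\phi=u_n^s$. By \eqref{e:trace}, \eqref{e:Bbound} and \eqref{e:unif},
\[
|B(\bar u,u_n^s)-B_{h_{\e_n}}(\bar u,u_n^s)|\le C_\theta\,r_n,
\]
where the functions $r_n$ do not depend on $s$ and tend to $0$ boundedly on $\cO$. At each point of $\cO$, apply \eqref{e:d2} to $U=U_j$, $V=u_n$ and $k=h_{\e_n}$. The constant $A$ can be chosen independently of $j$, $n$ and the point. Letting $j\to\infty$ shows that \eqref{e:d2} holds with $\bar u$ in place of $U$. Therefore, for every $z$,
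\[
\limsup_{n\to\infty}\frac1\tau\int_0^\tau\E|\bar u(z)-u_n^s(z)|\ud s\le C_A\theta+C_{A,\theta}\tau .
\]
The same bound holds for $u$, after enlarging $A$. By the triangle inequality, $\E|\bar u(z)-u(z)|\le2C_A\theta+2C_{A,\theta}\tau$. Letting $\tau\to0$ and then $\theta\to0$ gives $\bar u(z)=u(z)$ a.s. The fields $u^{\e,\kappa}$ for different $T$ are consistent, so $u$ is defined for all time. This proves (1) and (2).

\emph{Step 5. Comparison.} Let $v_n$ be the analogue of $u_n$ with initial value $v_0$, and let $w=u_n-v_n$. Apply Lemma \ref{le:jensen} to $w$ with the convex function $(r+\psi(r))/2$, where $\psi$ is as in \eqref{e:kato}. The term with $L$ is nonpositive. The divergence term is
\[
\tfrac12\E\big[(\sigma_{\e_n}(u_n)-\sigma_{\e_n}(v_n))\psi''(w)D_{h_{\e_n}}w\big]\le C\,\E|w\psi''(w)D_{h_{\e_n}}w| .
\]
By \eqref{e:kato}, $\E w^+\le\cZ[(u_0-v_0)^+]$. Letting $n\to\infty$ proves (3).
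\end{proof}

\section{Second moments and the domain of the divergence}\label{se:L2}

For bounded $\sigma$, the extension of $\delta$ in Definition \ref{def:mild} is not needed. The field $u$ is then a solution in the sense used in \cite{HN,GSS}.

\begin{theorem}\label{th:L2}
In addition to the hypotheses of Theorem \ref{th:main}, assume that $\sigma$ is bounded. In case (B) with $H<1/2$, assume also that $u_0$ is H\"older continuous of order $1/2$. Then $\sup_\cO\E u^2<\infty$. For each $z\in\cO$, the field
\[
g(s,y)=\one_{(0,t)}(s)Y(t-s,x-y)\sigma(u(s,y))
\]
belongs to $\operatorname{Dom}\delta\subset L^2(\Omega;\cH)$, and $u(z)=\cZ u_0(z)+\delta(g)$.
\end{theorem}

\begin{proof}
We keep the notation $u_n$ of the previous proof.

\emph{Step 1. Second moment.} Lemma \ref{le:jensen} with the function $r^2$, together with \eqref{e:unif}, gives
\[
\E u_n^2\le\|u_0\|_\infty^2+2\|\sigma\|_\infty\cY\big[\E|D_{h_{\e_n}}u_n|\big]\le C .
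\]
Fatou's lemma carries this over to $u$.

\emph{Step 2. Increments in space for rough noise.} Consider case (B) with $H<1/2$, and let $G=u_n(t,x+w)-u_n(t,x)$. Then $|\E G|\le C|w|^{1/2}$. By Proposition \ref{prop:BV} and the last assertion of Lemma \ref{le:kernel}, $\E|D_{h_{\e_n}(z')}G|\le C$ for every $z'\in\cO$. Since $P_s$ is symmetric and $D_kP_s=e^{-s}P_sD_k$,
\[
\big|\E\big[G\,P_s\delta\big(\sigma_{\e_n}(u_n(z'))h_{\e_n}(z')\big)\big]\big|\le C\qquad\text{for all }s\ge0,\ z'\in\cO .
\]
Let $\pi_r$ be the density of $X_r$. Expressing $G-\E G$ by formula \eqref{e:visc2} below, we find
\[
\E[G(G-\E G)]\le C\int_0^\infty\bP(S_r<t)\|\pi_r(\cdot+w)-\pi_r\|_{L^1}\ud r\le C|w|\int_0^\infty e^{-r}r^{-1/\alpha}\ud r .
\]
The last integral is finite because $\alpha>1$. Hence
\begin{equation}\label{e:holder}
\E|u(t,x+w)-u(t,x)|^2\le C|w| .
\end{equation}

\emph{Step 3. The integrand.} We claim that
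\begin{equation}\label{e:g}
\E\|g(t-a)\|_*^2\le Ca^{\beta-1}\Theta(a),\qquad 0<a<t .
\end{equation}
Since $\hat Y(a,\cdot)\le Ca^{\beta-1}$, we have $\|Y(a)\|_*^2\le Ca^{\beta-1}\Theta(a)$. If $\Lambda$ is a nonnegative function, or if $H=1/2$, then $\|g(t-a)\|_*\le\|\sigma\|_\infty\|Y(a)\|_*$, and \eqref{e:g} follows. If $H<1/2$, then $\|f\|_*^2$ is a multiple of $\iint|f(y+w)-f(y)|^2|w|^{2H-2}\ud y\ud w$. So \eqref{e:holder} gives
\[
\E\|g(t-a)\|_*^2\le C\|Y(a)\|_*^2+C\|Y(a)\|_{L^2}^2\int_\R(|w|\wedge1)|w|^{2H-2}\ud w .
\]
The integral is finite, and $\|Y(a)\|_{L^2}^2\le Ca^{\beta+p_0-2}\le Ca^{\beta-1}\Theta(a)$ by \eqref{e:scale}. This proves \eqref{e:g}.

By \eqref{e:g}, the Cauchy--Schwarz inequality and $2\sqrt{rr'}\le r+r'$,
\[
\E\iint_{(0,t)^2}\frac{\|g(t-a)\|_*\|g(t-b)\|_*}{|a-b|^{\alpha_0}}\ud a\ud b\le C\int_0^T\Theta(a)\int_0^T\frac{b^{\beta-1}}{|a-b|^{\alpha_0}}\ud b\ud a .
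\]
This is finite because $\beta>\alpha_0$. Thus $g\in L^2(\Omega;\cH)$, and \eqref{e:mild} reads $\E[(u(z)-\cZ u_0(z))\varphi]=\E\langle g,D\varphi\rangle$. As $u(z)\in L^2(\Omega)$, the identity extends by density to every functional $\varphi\in\D^{1,2}$ of $W$. This is the assertion.
\end{proof}

\begin{remark}[What is left open]\label{re:limits}
For $\sigma\equiv1$, the trace $D_{h_\rho}u(z)$ tends to $c_0\int_0^ta^{-\alpha_0}\Theta(a)\ud a$. So \eqref{e:cond} cannot be relaxed within the class of admissible fields. Linear equations are solvable in a larger range, for instance for $H_0+H>3/4$ in the case of the rough SHE \cite{Chen,GSS}. We do not treat nonlinear equations in the rest of that range. We do not know whether mild solutions are unique without the conditions of Definition \ref{def:entropy}. For unbounded $\sigma$ we prove only an $L\log L$ moment. Finally, Lemma \ref{le:jensen} relies on the Markovian representation \eqref{e:sub}, so the method does not reach the wave equation.
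\end{remark}

\appendix
\section{Some auxiliary results}\label{ap}

The first lemma is the familiar convexity inequality for Markov generators, written in mild form.

\begin{lemma}\label{le:jensen}
Let $V=\cZ V_0+\cY F$, where $V_0:\R^d\to\R^n$ and $F:\cO\to L^2(\Omega;\R^n)$ are bounded and measurable. Fix $z=(t,x)\in\cO$. Let $\Psi$ be convex, with Lipschitz gradient, on a closed convex set that contains the values of $V_0$ and those of $V$ up to time $t$. Then
\[
\E\Psi(V(z))\le\cZ[\Psi(V_0)](z)+\cY\big[\E[\nabla\Psi(V)\cdot F]\big](z).
\]
\end{lemma}

\begin{proof}
Put $V(s,\cdot)=V_0$ for $s\le0$, and
\[
\mathsf V_r=V(t-S_{r\wedge\zeta},x+X_{r\wedge\zeta}),\qquad \mathsf F_r=\one_{\{r<\zeta\}}F(t-S_r,x+X_r).
\]
By \eqref{e:sub} and the Markov property, $\mathsf V_r+\int_0^r\mathsf F_s\ud s$ is a square integrable martingale under $\bP$, with values in the Hilbert space $L^2(\Omega;\R^n)$. Convexity gives $\Psi(\mathsf V_r)\le\Psi(\mathsf V_{r+c})+\nabla\Psi(\mathsf V_r)\cdot(\mathsf V_r-\mathsf V_{r+c})$ for $c>0$. Hence
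\[
\bE\E\Psi(\mathsf V_r)\le\bE\E\Psi(\mathsf V_{r+c})+\int_r^{r+c}\bE\E[\nabla\Psi(\mathsf V_r)\cdot\mathsf F_s]\ud s .
\]
Summing over $r=0,c,2c,\dots$, we get
\[
\E\Psi(V(z))\le\cZ[\Psi(V_0)](z)+\int_0^\infty\bE\E[\nabla\Psi(\mathsf V_{c\lfloor s/c\rfloor})\cdot\mathsf F_s]\ud s .
\]
A square integrable martingale is continuous in mean square outside a countable set of times, and $\bP(\zeta>s)\le e^{T-s}$. So we may let $c\to0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{le:visc}
For $\e,\kappa\in(0,1]$, equation \eqref{e:visc} has a unique smooth solution. It is adapted and satisfies
\begin{equation}\label{e:visc2}
u=\cZ u_0+\cY_\kappa[\delta(\sigma_\e(u)h_\e)],\qquad
\cY_\kappa F(z):=\bE\int_0^\zeta P_{\kappa r}F(t-S_r,x+X_r)\ud r .
\end{equation}
\end{lemma}

\begin{proof}
The Markov property and the identity $P_{\kappa r}-I=\int_0^r\kappa LP_{\kappa s}\ud s$ give
\[
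\cY_\kappa-\cY=\kappa L\cY\cY_\kappa=\kappa L\cY_\kappa\cY
\]
on smooth fields. Since $L\cZ u_0=0$, equations \eqref{e:visc} and \eqref{e:visc2} are equivalent for smooth $u$.

Let $\|G\|_{l,p,\lambda}=\sup_\cO e^{-\lambda t}\|G(z)\|_{l,p}$. By \eqref{e:smooth}, for smooth $G$,
\[
\|\cY_\kappa[\delta(Gh_\e)]\|_{l,p,\lambda}\le C_{\e,\kappa,l,p}\int_0^\infty(1+r^{-1/2})e^{-r\lambda^\beta}\ud r\ \|G\|_{l,p,\lambda},
\]
and the integral tends to $0$ as $\lambda\to\infty$. The case $l=0$ gives uniqueness. It also shows that the Picard iterates for \eqref{e:visc2}, started at $\cZ u_0$, converge in $L^p(\Omega)$ uniformly on $\cO$. The iterates are smooth and adapted. All derivatives of $\sigma_\e$ are bounded, so the chain rule gives, for $l\ge1$,
\[
\|\sigma_\e(G)\|_{l,p}\le C_{\e,l,p}\big(\|G\|_{l,p}+(1+\|G\|_{l-1,lp})^l\big).
\]
By induction on $l$, taking $\lambda$ large at each stage, the iterates are bounded in every $\D^{l,p}$ uniformly on $\cO$. Their limit is therefore smooth.
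\end{proof}

The last lemma adapts the test functions of \cite{YW} to coefficients of linear growth.

\begin{lemma}\label{le:YW}
Let $\sigma$ be Lipschitz. For $\theta\in(0,1]$, the function
\[
\eta^\theta(r,a)=\theta\int_{\theta e^{-1/\theta}}^\theta\sqrt{(r-a)^2+c^2(1+r^2+a^2)}\ \frac{\mathrm dc}c
\]
is an entropy, and
\[
|r-a|\le\eta^\theta(r,a)\le|r-a|+\theta(1+|r|+|a|),\qquad
\Big|\nabla^2\eta^\theta(r,a)\binom{\sigma(r)}{\sigma(a)}\Big|\le C\theta .
\]
\end{lemma}

\begin{proof}
The measure $\theta\ud c/c$ has mass one on the interval of integration. The square root is the Euclidean norm of
\[
\mathbf x=(x_1,\mathbf x')=(r-a,\,cr,\,ca,\,c)\in\R\times\R^3 .
\]
This vector is an affine function of $(r,a)$; let $J$ be its linear part. The Hessian of $|\mathbf x|$ in $(r,a)$ is $J^{\mathsf T}\Pi J/|\mathbf x|$, where $\Pi$ is the orthogonal projection onto $\mathbf x^\perp$. All assertions but the last follow.

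Let $\mathbf b=(b_1,\mathbf b')=J(\sigma(r),\sigma(a))^{\mathsf T}$. Then $|b_1|\le C|x_1|$ and $|\mathbf b'|\le C|\mathbf x'|$. So the vector $\mathbf y=\Pi\mathbf b/|\mathbf x|$ satisfies $|\mathbf y|\le C$ and
\[
|y_1|=\frac{\big|b_1|\mathbf x'|^2-x_1\,\mathbf b'\cdot\mathbf x'\big|}{|\mathbf x|^3}\le C\frac{|x_1||\mathbf x'|^2}{|\mathbf x|^3}.
\]
Also $|J^{\mathsf T}\mathbf y|\le2|y_1|+c|\mathbf y|\le2|y_1|+C\theta$. If $x_1=0$, then $y_1=0$. Otherwise we substitute $s=|\mathbf x'|/|x_1|$, which is proportional to $c$, and obtain
\[
\theta\int_{\theta e^{-1/\theta}}^\theta|y_1|\,\frac{\mathrm dc}c\le C\theta\int_0^\infty\frac{s\ud s}{(1+s^2)^{3/2}}=C\theta .\qedhere
\]
\end{proof}

\end{document}
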